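\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\Ce}{\operatorname{C}}
\newcommand{\No}{\operatorname{N}}
\newcommand{\Op}{\operatorname{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\bG}{\mathbf{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The exact number of conjugate generators]{The exact number of conjugate generators\\ for almost simple groups with socle ${}^2F_4(q)'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small
\begin{quote}
\noindent{\sc Abstract.} Let $L={}^2F_4(q)'$, $q=2^{2n+1}$, and let $x$ be a nonidentity automorphism of $L$. Revin and Zavarnitsine showed that $\langle L,x\rangle$ is generated by four conjugates of $x$. We prove that the least number of conjugates required is three if $x$ is an involution and two otherwise. For $q>2$, we determine all pairs of automorphisms that have conjugates generating a subgroup containing $L$. Apart from pairs of involutions, the only exception consists of an involution and an element of order $4$, each centralizing an element of order~$5$.
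\end{quote}
}

\section{Introduction}

Let $L$ be a nonabelian finite simple group, which we identify with its group of inner automorphisms, and let $1\ne x\in\Aut(L)$. Following R.\,Guralnick and J.\,Saxl~\cite{GS}, we write $\alpha(x,L)$ for the smallest size of a set of conjugates of $x$ that generates $\langle L,x\rangle$. Clearly $\alpha(x,L)\ge2$. If $x$ is an involution then $\alpha(x,L)\ge3$, because two involutions generate a dihedral group.

This paper concerns the groups $L={}^2F_4(q)'$, $q=2^{2n+1}$, that is, the simple large Ree groups and the Tits group. The general bound of \cite[Theorem~5.1]{GS} gives $\alpha(x,L)\le7$ for them, and D.\,Revin and A.\,Zavarnitsine \cite[Theorem~1]{RZ} lowered it to~$4$. The exact value was known for some classes. G.\,Malle's $(2,3)$-generation theorem~\cite{Mal95} settles the elements of order $3$ and the non-$2$-central involutions. The elements of order $5$, several other families of semisimple elements, and the inner automorphisms of the Tits group are treated in~\cite{RZ}. In \cite[Section~9]{RZ}, it is asked what $\alpha(x,L)$ is in general and, in particular, whether $4$ can be replaced by~$3$. We give a complete answer.

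\begin{thm}\label{thm:alpha}
Let $L={}^2F_4(q)'$, where $q=2^{2n+1}$ and $n\ge0$, and let $1\ne x\in\Aut(L)$. Then
$$
\alpha(x,L)=\begin{cases}3,&\text{if }|x|=2,\\ 2,&\text{if }|x|>2.\end{cases}
$$
\end{thm}

For inner automorphisms of prime order, these are the values predicted in~\cite{RZ}. For outer automorphisms of prime order, the prediction was $\alpha(x,L)\le3$.

When $q>2$, we deduce Theorem~\ref{thm:alpha} from a stronger result, in which the generators are taken from two arbitrary classes.

\begin{thm}\label{thm:pairs}
Let $L={}^2F_4(q)$, where $q=2^{2n+1}>2$, and let $x,y$ be nonidentity automorphisms of $L$. There is $g\in L$ with $\langle x,y^g\rangle\ge L$ if and only if neither of the following holds:
\begin{itemize}
\item[$(i)$] $x$ and $y$ are involutions;
\item[$(ii)$] $\{|x|,|y|\}=\{2,4\}$, and each of $x$, $y$ centralizes an element of order $5$ of~$L$.
\end{itemize}
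If neither holds then the proportion of such $g$ in $L$ is greater than $1-4q^{-2/3}$.
\end{thm}

There are no exceptions for three or more classes.

\begin{cor}\label{cor:three}
Let $L={}^2F_4(q)$, where $q=2^{2n+1}>2$. Any three nonidentity automorphisms of $L$ have $L$-conjugates that generate a subgroup containing~$L$.
\end{cor}

A related asymptotic result is due to T.\,Burness, S.\,Gerhardt, and R.\,Guralnick~\cite{BGG}. It says that random elements of two given prime orders, not both $2$, generate a simple exceptional group of Lie type with probability tending to $1$ as the order of the group grows. Theorem~\ref{thm:pairs} applies to each individual pair of classes, inner or outer, and to every $q>2$.

The proof of Theorem~\ref{thm:pairs} uses the familiar method of summing fixed point ratios over the maximal subgroups, as in~\cite{GK,GS}. The work lies in finding estimates that are good enough already for $q=8$. The exception $(ii)$ comes from Scott's inequality~\cite{Scott}. For the Tits group, we quote the \textsf{GAP} calculation of~\cite{RZ} for inner automorphisms and treat the outer ones by means of class multiplication coefficients, in the spirit of \cite{Mal95,RZ}. No new computer calculations are involved.

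\section{Preliminary facts}

Group structures are written as in~\cite{Atlas}. Our parameter $q$ is the order of the field; it is denoted by $q^2$ in~\cite{RZ}.

Let $M$ be a self-normalizing subgroup of a nonabelian finite simple group $L$, and let $x\in\Aut(L)$. Denote by $\fix(x,M)$ the number of $L$-conjugates of $M$ normalized by $x$, and by $i(x,M)$ the number of $L$-conjugates of $x$ that normalize $M$. The latter lie in one coset of $M$, so $i(x,M)\le|M|$. Double counting gives
\begin{gather}
\fpr(x,M):=\frac{\fix(x,M)}{|L:M|}=\frac{i(x,M)}{|x^L|},\label{fpr}\\
\fix(x,M)=|\Ce_L(x)|\,\frac{i(x,M)}{|M|}\le|\Ce_L(x)|.\label{fix}
\end{gather}
For $x,y\in\Aut(L)$, let $Q(x,y)$ be the proportion of $g\in L$ such that $\langle x,y^g\rangle$ does not contain $L$. This quantity is symmetric in $x$ and $y$, and it does not decrease when $x$ and $y$ are replaced by their powers.

\begin{lem}\label{union}
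Let $\M$ be a set of self-normalizing subgroups of $L$. Suppose that every subgroup of $\Aut(L)$ not containing $L$ normalizes an $L$-conjugate of a member of~$\M$. Then
$$
Q(x,y)\le\sum_{M\in\M}\fpr(x,M)\fix(y,M)=\sum_{M\in\M}\frac{\fix(x,M)\fix(y,M)}{|L:M|}.
$$
\end{lem}
\begin{proof}
Each of the $\fix(x,M)$ conjugates of $M$ normalized by $x$ is normalized by $y^g$ for a proportion $\fpr(y,M)$ of the elements $g\in L$.
\end{proof}

\begin{lem}\label{scott}{\rm\cite[Theorem~1]{Scott}}
If a group $\langle a,b\rangle$ acts irreducibly and nontrivially on a finite-dimensional vector space $V$ then
$$\dim\Ce_V(a)+\dim\Ce_V(b)+\dim\Ce_V(ab)\le\dim V.$$
\end{lem}

Put $k_\pm=q\pm\sqrt{2q}+1$, so that $k_+k_-=q^2+1$. We will use the following properties of the Suzuki group $Sz(q)={}^2B_2(q)$, see~\cite{Suz}. Its order is $q^2(q-1)(q^2+1)<q^5$, and it contains the Frobenius group $Sz(2)\cong5:4$. Its involutions form one class and their centralizers are $2$-groups. The proportions of elements of orders $2$ and $4$ are $q^{-2}$ and $q^{-1}$. There are cyclic Hall subgroups of orders $q-1$, $k_+$, $k_-$. Each is the centralizer of its nonidentity elements, and they have indices $2$, $4$, $4$ in their normalizers.

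\section{Properties of ${}^2F_4(q)$}\label{sec:prop}

In Sections~\ref{sec:prop}--\ref{sec:gen}, we assume that $L={}^2F_4(q)$, where $q=2^f\ge8$ and $f$ is odd. Let $\bG$ be the algebraic group $F_4(\overline{\mathbb F}_2)$, and let $\rho$ be its exceptional endomorphism whose square is the Frobenius map $t\mapsto t^2$. Then $L=\bG^{\rho^f}$, and $\Aut(L)=L\rtimes\langle\rho|_L\rangle$ with $\rho|_L$ of order $f$. In particular, all $2$-elements of $\Aut(L)$ lie in $L$. We have
$$|L|=q^{12}(q-1)(q^3+1)(q^4-1)(q^6+1),$$
whence
\begin{equation}\label{order}
(1-q^{-1})q^{26}<|{}^2F_4(q)|<q^{26}.
\end{equation}
These inequalities also hold for $q=2$.

The next lemma is Malle's classification~\cite{Mal91}, which covers the almost simple groups, with the subgroups $PGL_2(13)$ added by D.\,Craven~\cite{Cra}. See also \cite[Section~4.9]{Wil}.

\begin{lem}\label{maximal}
Let $L\le G\le\Aut(L)$. Every maximal subgroup of $G$ not containing $L$ is the normalizer of an $L$-conjugate of one of the following self-normalizing subgroups of $L$:
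\begin{itemize}
\item[$(1)$] $P_b=[q^{10}]:(Sz(q)\times\Z_{q-1})$;
\item[$(2)$] $P_a=[q^{11}]:(SL_2(q)\times\Z_{q-1})$;
\item[$(3)$] $Sp_4(q):2$;
\item[$(4)$] $Sz(q)\wr2$;
\item[$(5)$] $SU_3(q):2$ and $PGU_3(q):2$;
\item[$(6)$] $\Z_k^2:4S_4$, where $k=k_+$ or $k_-$;
\item[$(7)$] $\Z_{q+1}^2:GL_2(3)$, the two subgroups $\Z_{q^2+q+1\pm\sqrt{2q}(q+1)}:12$, and, if $q=8$, three subgroups $PGL_2(13)$;
\item[$(8)$] ${}^2F_4(q_1)$, where $q=q_1^e$ with $e$ prime.
\end{itemize}
\end{lem}

Let $\M$ be the set of listed subgroups, and call the number of the item the \emph{type} of the subgroup. If $H\le\Aut(L)$ does not contain $L$ then neither does a maximal subgroup of $HL$ containing $H$. So Lemma~\ref{union} applies to~$\M$.

A subgroup of type $6$ is the normalizer $T:W$ of a maximal torus $T\cong\Z_k^2$. The group $W\cong4S_4$ is the reflection group $G_8$ of Shephard and Todd. It has center $\Z_4$ with quotient $S_4$, and Sylow $2$-subgroups $\Z_4\wr2$. It contains $8$ elements of order $3$, $32$ elements of order $4$, and $7$ involutions. The central involution inverts $T$, and the other six are reflections, with centralizers of order $k$ in~$T$.

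\begin{lem}\label{involutions}{\rm\cite[Lemma~8]{RZ}}
The involutions of $L$ form two classes $2A$ and $2B$, and every involution inverts an element of order $5$. An involution $v\in2A$ satisfies $\Ce_L(v)/\Op_2(\Ce_L(v))\cong Sz(q)$ and normalizes no subgroup of order $3$. An involution in $2B$ centralizes an element of order $3$ and no element of order~$5$.
\end{lem}

Let $\U$ be the set of elements of order $4$ in $L$ that centralize an element of order~$5$. The unipotent classes of $L$ have representatives $u_0=1,u_1,\dots,u_{18}$, numbered as in K.\,Shinoda's paper~\cite{Shin}.

\begin{table}[ht]
\caption{Elements of orders $2$ and $4$}\label{tab:unip}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}\hline
Representatives&Order&Centralizer orders\\\hline\hline
$u_1\in2A$&$2$&$q^{12}(q-1)(q^2+1)$\\\hline
$u_2\in2B$&$2$&$q^{10}(q^2-1)$\\\hline
$u_3,\ u_4$&$4$&$2q^7(q-1)(q^2+1)$ for both\\\hline
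$u_5$&$4$&$q^8$\\\hline
$u_6$&$4$&$q^7$\\\hline
$u_7,\ u_8,\ u_9$&$4$&$6q^6,\ 2q^6,\ 3q^6$\\\hline
\end{tabular}
\end{table}

\begin{lem}\label{unip}
The classes of elements of orders $2$ and $4$ in $L$ are those in Table~{\rm\ref{tab:unip}}. The union of the classes in each row is the intersection of $L$ with a class of $\bG$ that does not depend on $q$. Moreover, $\U=u_3^L\cup u_4^L$, no element of $\U$ is a square in $L$, and $u_5^2\in2A$.
\end{lem}
\begin{proof}
The centralizer orders and the distribution of the $u_i$ among the classes of $\bG$ are given in \cite[Table~II]{Shin} and \cite[Chapter~22]{LS}. They are uniform in $q$, including $q=2$, and $|\Ce_L(u_i)|\le4q^4$ for $i\ge10$. Thus every $u_i$ is $\bG$-conjugate to an element of ${}^2F_4(2)$, and its order and the $\bG$-class of its square can be found in that group.

By~\cite{Atlas}, ${}^2F_4(2)$ has seven classes of elements of order $4$. Three lie in the Tits group and have centralizers in ${}^2F_4(2)$ of orders $384$, $256$, $128$. Four lie outside it and have centralizers of orders $1280$, $1280$, $192$, $128$. These are therefore the classes of $u_3,\dots,u_9$. The elements with centralizer of order $256$ (class $4B$) have squares in $2A$. Those with centralizer of order $1280$ are not squares, as they lie outside the Tits group. Finally, the equality $\U=u_3^L\cup u_4^L$ follows from the centralizer orders.
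\end{proof}

\begin{lem}\label{semisimple}{\rm\cite[Section~3]{Shin}, see also \cite[Lemmas~13 and~15]{RZ}}
The elements of order $3$ in $L$ form one class, with centralizer $SU_3(q)$. The elements of order $5$ also form one class. If $y\in L$ has prime order $p\ge5$ then one of the following holds:
\begin{itemize}
\item[$(a)$] $\Ce_L(y)\cong\Z_k\times Sz(q)$, where $k\in\{q-1,k_+,k_-\}$ is divisible by $p$;
\item[$(b)$] $\Ce_L(y)$ is $\Z_{q\pm1}\times SL_2(q)$ or a maximal torus, and so $|\Ce_L(y)|<q^5$.
\end{itemize}
In either case, $|\Ce_L(y)|\le k_+|Sz(q)|<1.45\,q^6$.
\end{lem}

Let $\E$ consist of all automorphisms of $L$ of odd prime order and all elements of order $4$ outside $\U$. The following proposition is the basis of the proof of Theorem~\ref{thm:pairs}.

\begin{prop}\label{bounds}
The entries of Table~{\rm\ref{tab:bounds}} are upper bounds for the indicated quantities. For each of the types $1$--$7$, the entries in the columns $|L:M|^{-1}$ and $\fpr(x,M)$ bound the sum over all $M\in\M$ of that type. All other entries refer to a single $M\in\M$.
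\end{prop}

\begin{table}[ht]
\caption{Upper bounds; in the last row, $\lambda=q_1/q$}\label{tab:bounds}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Type&$|L:M|^{-1}$&$\fpr(x,M)$&$\fpr(x,M)$&$\fix(y,M)$&$\fix(y,M)$\\
&&$x\in2A$&$x\in2B$&$y\in\U$&$y\in\E$\\\hline\hline
$1$&$q^{-10}$&$q^{-4}$&$2.54\,q^{-5}$&$3.41\,q^4$&$1.72\,q^{10/3}$\\\hline
$2$&$q^{-11}$&$q^{-6}$&$2.54\,q^{-6}$&$3.41\,q^4$&$2.24\,q^4$\\\hline
$3$&$2.3\,q^{-16}$&$1.13\,q^{-6}$&$1.15\,q^{-8}$&$0$&$0.5\,q^{16/3}$\\\hline
$4$&$2.3\,q^{-16}$&$q^{-6}$&$q^{-8}$&$2q^4$&$0.7\,q^{16/3}$\\\hline
$5$&$4.6\,q^{-18}$&$0$&$2.5\,q^{-9}$&$0$&$q^8$\\\hline
$6$&$333\,q^{-24}$&$13.8\,q^{-10}$&$3.5\,q^{-12}$&$2q^{10}$&$0.1\,q^{26/3}$\\\hline
$7$&$218\,q^{-24}$&$0$&$218\,q^{-12}$&$0$&$q^{26/3}$\\\hline
$8$&$1.15\,\lambda^{26}$&$1.02\,\lambda^{11}$&$1.15\,\lambda^{14}$&$4\lambda^{-10}$&$1.45\,q^{26/3}q_1^{-8}$\\\hline
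\end{tabular}
\end{table}

The column $|L:M|^{-1}$ follows from~\eqref{order}. Indeed,
\begin{equation}\label{indices}
\begin{split}
|L:P_b|&=(q+1)(q^3+1)(q^6+1),\\
|L:P_a|&=(q^2+1)(q^3+1)(q^6+1),
\end{split}
\end{equation}
and the sums of the orders of the subgroups of types $3$, $4$, $5$, $6$, $7$ are at most $2q^{10}$, $2q^{10}$, $4q^8$, $291q^2$, $190.5\,q^2$, respectively. The other columns are established in Lemmas~\ref{colAB}, \ref{colU}, \ref{colEinner}, and~\ref{colEouter}.

Recall that the conjugates of $P_b$ and $P_a$ are the points and lines of the Ree--Tits generalized octagon~\cite{VM}. Each line has $q+1$ points and each point is on $q^2+1$ lines. Distances are measured in the incidence graph. The second part of the next lemma is a finite analog of Steinberg's dimension count for triples consisting of a unipotent element and two flags that it fixes~\cite{St}.

\begin{lem}\label{moment}
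Let $P\in\{P_a,P_b\}$. Then $\fix(x,P)\le\sqrt{5|\Ce_L(x)|}$ for all $x\in L$. If $x$ is unipotent then
$$\fix(x,P)\le b(x):=\frac{\sqrt{5|\Ce_L(x)|}}{q-1}.$$
If $x$ and $y$ are nonconjugate unipotent elements then
$$\fix(x,P)\fix(y,P)\le\tfrac12\,b(x)b(y).$$
\end{lem}
\begin{proof}
The group $L$ has five orbits on ordered pairs of conjugates of $P$, corresponding to the distances $0,2,4,6,8$. Let $K_1,\dots,K_5$ be the stabilizers of representative pairs, and let $X$ be a union of classes of $L$. Counting the pairs fixed by the elements of $X$ in two ways, we get
$$
\sum_{x^L\subseteq X}\frac{\fix(x,P)^2}{|\Ce_L(x)|}=\sum_{j=1}^5\frac{|K_j\cap X|}{|K_j|}.
$$
Taking $X=L$ proves the first claim.

Now let $X$ be the set of unipotent elements. Each $K_j/\Op_2(K_j)$ is one of the groups $\Z_{q-1}^2$, $\Z_{q-1}\times Sz(q)$, $\Z_{q-1}\times SL_2(q)$. The proportions of $2$-elements in these groups are $(q-1)^{-2}$ multiplied by $1$, $q^2/(q^2+1)$, $q/(q+1)$, respectively. Hence the right-hand side is at most $5/(q-1)^2$, that is,
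$$\sum_{x^L\subseteq X}\bigl(\fix(x,P)/b(x)\bigr)^2\le1.$$
This implies the two remaining claims.
\end{proof}

\section{Properties of involutions in ${}^2F_4(q)$}

By Table~\ref{tab:unip},
\begin{align*}
|2A|&=(q^2-1)(q^3+1)(q^6+1),\\
|2B|&=q^2(q-1)(q^2+1)(q^3+1)(q^6+1).
\end{align*}
Hence, for all $q\ge2$,
\begin{equation}\label{sizes}
(1-q^{-2})q^{11}<|2A|<q^{11},\qquad(1-q^{-1})q^{14}<|2B|<q^{14}.
\end{equation}

\begin{lem}\label{elation}
An involution in $2A$ fixes exactly $1+(q+q^4)(q^2+1)$ points and $(q^2+1)(q^3+1)$ lines of the octagon.
\end{lem}
\begin{proof}
Let $\omega_4$ be the point fixed by $P_b$. The class $2A$ is represented by the nonidentity elements of a normal subgroup $Z$ of $P_b$ of order $q$. This subgroup lies in the root group of a path $(\omega_0,\dots,\omega_8)$ with midpoint $\omega_4$. The root group fixes the path and acts regularly on the neighbors of $\omega_8$ other than $\omega_7$.

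Let $1\ne v\in Z$. Since $P_b$ normalizes $Z$ and is transitive on the paths of length $4$ that start at $\omega_4$, the element $v$ fixes all vertices at distance at most $4$ from $\omega_4$ and no vertex at distance $5$. If $v$ fixed a more distant vertex, it would fix a geodesic from $\omega_4$ to that vertex, because such a geodesic is determined by its end and its first edge. Then $v$ would fix a vertex at distance $5$. So the fixed vertices form the ball of radius $4$ about $\omega_4$, and counting them gives the result.
\end{proof}

\begin{lem}\label{fusion}
For $M\in\M$, the numbers $|M\cap2A|$ and $|M\cap2B|$ are as follows:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{\rm Type}&|M\cap2A|&|M\cap2B|\\\hline
3&q^2(q+1)(q^2-1)&(q^2+1)(q^4-1)\\
4&(q-1)(q^2+1)(q^2+2)&(q-1)^2(q^2+1)^2\\
5&0&(q^3+1)(q^2+q-1)\\
6&6k&k^2\\
7&0&\le|M|\\
8&<q_1^{11}&<q_1^{14}
\end{array}
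$$
In type $3$, the set $M\cap2B$ consists of the involutions of $Sp_4(q)$. In type $4$, it consists of the pairs $(a,b)\in Sz(q)\times Sz(q)$ with $|a|=|b|=2$.
\end{lem}
\begin{proof}
By Lemma~\ref{involutions} and Table~\ref{tab:unip}, an involution lies in $2B$ if it normalizes a subgroup of order $3$. It lies in $2A$ if it centralizes a nonidentity element of order dividing $q^2+1$, for example an element of order~$5$.

\emph{Type $6$.} As $|T|$ is odd, the involutions in a coset $Tw$, where $w\in W$ is an involution, are the $|T:\Ce_T(w)|$ conjugates of $w$ under $T$. The central involution of $W$ centralizes an element of order $3$ and gives $k^2$ elements of $2B$. Each of the six reflections centralizes a subgroup of order $k$ and gives $k$ elements of $2A$.

\emph{Type $4$.} The involutions of the two direct factors and the $|Sz(q)|$ involutions that interchange the factors all centralize a subgroup $Sz(q)$. So they lie in $2A$. The pairs of involutions form one class of $M$. One of them inverts a torus $\Z_{k_+}\times\Z_{k_+}$, so they lie in $2B$ by the previous paragraph.

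\emph{Type $3$.} The three classes of involutions of $Sp_4(q)$ contain $(q^2+1)(q^4-1)$ elements in all. They are represented in $Sp_4(2)\cong S_6$, where every involution normalizes a subgroup of order $3$. The remaining involutions of $M$ form one class and centralize subgroups $Sz(q)$ of $Sp_4(q)$ \cite[Proposition~4.9.1]{GLS}. There are $|Sp_4(q):Sz(q)|$ of them.

\emph{Type $5$.} Each of $SU_3(q)$ and $PGU_3(q)$ has $(q-1)(q^3+1)$ involutions, and these centralize subgroups of order $q+1$. The remaining $q^2(q^3+1)$ involutions of $M$ induce graph automorphisms with centralizer $SL_2(q)$ \cite[Proposition~4.9.2]{GLS}. Since $3$ divides $q+1$, all these involutions lie in $2B$.

\emph{Type $7$.} Every involution normalizes a subgroup of order $3$. In the first group, this is because there is a normal subgroup $\Z_3^2$. In the next two, every involution is conjugate into $\Z_{12}$. In $PGL_2(13)$, every involution is conjugate into a dihedral subgroup of order $24$.

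\emph{Type $8$.} The two classes of involutions of $M$ lie in the classes of $L$ of the same name, and \eqref{sizes} applies to~$M$.
\end{proof}

\begin{lem}\label{colAB}
The bounds on $\fpr(x,M)$ in Table~{\rm\ref{tab:bounds}} hold.
\end{lem}
\begin{proof}
For types $1$ and $2$ and $x\in2A$, use Lemma~\ref{elation} and~\eqref{indices}. For $x\in2B$, Lemma~\ref{moment} gives
\begin{equation}\label{bB}
b(x)=q^5\sqrt{5(q+1)/(q-1)}<2.54\,q^5.
\end{equation}
For the other types, divide the numbers in Lemma~\ref{fusion} by $|2A|$ or $|2B|$, as in~\eqref{fpr}. For types $3$, $4$, $5$, we use the exact class sizes and the following inequalities, valid for $q\ge8$:
$$
\frac{q^2}{q^2-q+1}<1.13,\qquad\frac{(q^2+1)(q^2+2)}{(q+1)(q^3+1)}<1,\qquad\frac{q(q^2+q-1)}{(q-1)(q^2+1)}<\frac54.
$$
For types $6$, $7$, $8$, we use \eqref{sizes}, the inequalities $6(k_++k_-)\le13.5\,q$ and $k_+^2+k_-^2\le\frac{97}{32}q^2$, and the bound $190.5\,q^2$ on the sum of the orders in type~$7$.
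\end{proof}

\section{Elements of order $4$ that centralize an element of order $5$}

Let $S_1\times S_2$, where $S_i\cong Sz(q)$, be the base group of the subgroup of type $4$. The elements of order $4$ of $S_1$ and $S_2$ lie in $\U$, and their squares lie in $2A$. By Lemma~\ref{unip}, it follows that $y^2\in2A$ for all $y\in\U$.

\begin{prop}\label{obstruction}
If $x\in2A$ and $y\in\U$ then $\langle x,y\rangle\ne L$.
\end{prop}
\begin{proof}
Let $V$ be the $26$-dimensional irreducible $\bG$-module whose nonzero weights are the short roots. It is irreducible for $L$ by Steinberg's restriction theorem. The zero weight has multiplicity $2$, so $\dim\Ce_V(g)\ge2$ for all semisimple $g\in\bG$. This condition is closed and the semisimple elements are dense. Hence it holds for all $g\in\bG$.

Choose $s_i\in S_i$ of order $5$ and $u\in S_1$ of order $4$ so that $\langle s_1,u\rangle$ is a Frobenius group of order $20$. Put $E=\langle s_1,s_2\rangle\cong\Z_5^2$. The nonidentity elements of $E$ are conjugate in $L$, so the $24$ nontrivial linear characters of $E$ occur in $V$ with equal multiplicities. Thus $V$ is the direct sum of $24$ one-dimensional eigenspaces and the $2$-dimensional space $\Ce_V(E)$.

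On the $24$ eigenspaces, $u$ has five orbits of length $4$ and four fixed points, so $u^2$ has ten orbits of length $2$ and four fixed points. A $2$-element fixes a nonzero vector in every nonzero invariant subspace. Applying this to the span of each orbit and to $\Ce_V(E)$, we obtain $\dim\Ce_V(u)\ge10$ and $\dim\Ce_V(u^2)\ge15$. Since $y$ and $x$ are $\bG$-conjugate to $u$ and $u^2$,
$$\dim\Ce_V(x)+\dim\Ce_V(y)+\dim\Ce_V(xy)\ge15+10+2>26.$$
By Lemma~\ref{scott}, $\langle x,y\rangle$ is reducible on~$V$.
\end{proof}

\begin{lem}\label{colU}
The bounds on $\fix(y,M)$ for $y\in\U$ in Table~{\rm\ref{tab:bounds}} hold.
\end{lem}
\begin{proof}
We have $|\Ce_L(y)|=2q^5|Sz(q)|<2q^{10}$, which deals with type $6$ by~\eqref{fix}. For types $1$ and $2$, Lemma~\ref{moment} gives
\begin{equation}\label{bU}
b(y)=q^4\sqrt{10(q^2+1)/(q^2-q)}<3.41\,q^4.
\end{equation}
In subgroups of types $3$, $5$, $7$, no element of $2A$ is a square, by Lemma~\ref{fusion}. So these subgroups do not meet $\U$. A subgroup $M$ of type $8$ meets $\U$ in two $M$-classes with centralizers of order greater than $q_1^{10}$. So \eqref{fix} gives $\fix(y,M)<4(q/q_1)^{10}$.

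Let $M$ have type $4$. By Lemma~\ref{fusion}, an element of $M$ with square in $2A$ has the form $(a,b)\in S_1\times S_2$ where, up to interchanging the factors, $|a|=4$ and $|b|\le2$. We claim that $ab\notin\U$ if $|b|=2$. Put $K=\Ce_L(a^2)$, and note that $\Ce_L(ab)\le K$. The subgroup $S_2$ maps isomorphically onto $K/\Op_2(K)\cong Sz(q)$. The image of $a$ is therefore central, and so trivial. Hence $ab$ maps to an involution of $Sz(q)$, which centralizes no element of order $5$. This proves the claim.

It follows that $i(y,M)\le2|Sz(q)|/q$. As $|M|=2|Sz(q)|^2$, formula \eqref{fix} gives $\fix(y,M)\le2q^4$.
\end{proof}

\section{Properties of the remaining elements}

\begin{lem}\label{colEinner}
The bounds in the last column of Table~{\rm\ref{tab:bounds}} hold for $y\in\E\cap L$.
\end{lem}
\begin{proof}
By Lemmas~\ref{unip} and~\ref{semisimple}, $|\Ce_L(y)|\le q^8$. This settles types $5$ and $7$ by~\eqref{fix}, and type $2$ by Lemma~\ref{moment}. Below, $p$ denotes a prime greater than~$3$.

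\emph{Type $1$.} The order of $P_b$ is prime to $3$. If $|y|=4$ or $p$ then Lemma~\ref{moment} bounds $\fix(y,P_b)$ by $\sqrt5\,q^4/(q-1)$ or $\sqrt{7.25}\,q^3$, respectively. Both numbers are less than $2.7\,q^3\le1.35\,q^{10/3}$.

\emph{Type $6$.} If $|y|=p$ then $|\Ce_L(y)|<0.1\,q^{26/3}$. If $|y|=3$ or $4$ then an element of order $|y|$ in $M$ maps to an element of the same order in $W$, since $|T|$ is prime to $6$. So $i(y,M)/|M|\le32/96$ and $\fix(y,M)\le q^8/3\le q^{26/3}/12$.

\emph{Type $8$.} If $|y|=p$ then $|\Ce_L(y)|<1.45\,q^6\le1.45\,q^{26/3}q_1^{-8}$, as $q_1\le q^{1/3}$. If $|y|=3$ then $\fix(y,M)=|SU_3(q)|/|SU_3(q_1)|<\frac43(q/q_1)^8$. If $|y|=4$ then $y^L\cap M$ lies in the union of the $M$-classes from the row of Table~\ref{tab:unip} that contains $y$. So $\fix(y,M)$ is at most $(q/q_1)^8$, $(q/q_1)^7$, or $6(q/q_1)^6$, according to the row. Since $q/q_1\ge4$, all these numbers are within the required bound.

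\emph{Types $3$ and $4$.} As $q^5\le0.5\,q^{16/3}$, it suffices to show that $\fix(y,M)\le q^5$. We use~\eqref{fix} in three cases.

\emph{Case} $(i)$: $|y|=3$. The order of $Sz(q)\wr2$ is prime to $3$. The group $Sp_4(q)$ has two classes of elements of order $3$, both with centralizer $\Z_{q+1}\times SL_2(q)$. So $i(y,M)/|M|<q^{-4}$ and $\fix(y,M)<q^4$.

\emph{Case} $(ii)$: $|y|=4$. Suppose first that $y^2\in2A$. By Lemma~\ref{fusion}, $y^L$ does not meet $Sp_4(q):2$. Since $y\notin\U$, it meets $Sz(q)\wr2$ only in pairs $(a,b)$ with $\{|a|,|b|\}=\{2,4\}$. These form a proportion $q^{-3}$ of $M$, so $\fix(y,M)\le q^5$.

Suppose now that $y^2\in2B$. Then $y\notin u_5^L$, so $|\Ce_L(y)|\le q^7$. It suffices to check that, in each coset of the subgroup $Sp_4(q)$ or $S_1\times S_2$ of index $2$ in $M$, the elements with square in $2B$ form a proportion $q^{-2}$.
\begin{itemize}
\item In $S_1\times S_2$, these are the pairs of elements of order $4$.
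\item In the other coset of $S_1\times S_2$, they are the elements $(a,b)\tau$ with $|ab|=2$, where $\tau$ is the swap.
\item In $Sp_4(q)$, the $q^8$ unipotent elements have orders at most $4$. The number of those of order $4$ is $q^8-1-(q^2+1)(q^4-1)=|Sp_4(q)|/q^2$.
\item The classes in the other coset of $Sp_4(q)$ correspond to the classes of $Sz(q)$ by Shintani descent, see~\cite{Har}. The correspondence preserves relative class sizes, and it sends $g$ to an element of order $|g^2|$. So the proportion of elements of order $4$ equals that of involutions in $Sz(q)$.
\end{itemize}

\emph{Case} $(iii)$: $|y|=p$. By Lemma~\ref{semisimple}, we may assume that $\Ce_L(y)=Z\times S$, where $Z\cong\Z_k$ and $S\cong Sz(q)$. Let $T$ be the product of $Z$ and a cyclic subgroup of order $k$ of $S$. The Sylow $p$-subgroup $R_0$ of the maximal torus $T$ is a Sylow subgroup of $L$, and $\Ce_L(R_0)=T$. By Burnside's fusion lemma, $y^L\cap R_0$ is an orbit of $\No_L(T)$. The group $\No_L(T)/T$ has order $16$ if $k=q-1$ and $96$ otherwise, and the stabilizer of $y$ in it has order $2$ and $4$, respectively. Hence $|y^L\cap R_0|\le24$.

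Let $R$ be a Sylow $p$-subgroup of $M$. If $k=q-1$ then $|\No_M(R)|\ge8(q-1)^2$ for both types. If $k=k_\pm$ then $|\No_M(R)|$ is at least $8(q^2+1)$ for type $3$ and at least $32k^2$ for type $4$, and both numbers exceed $8(q-1)^2$. Since $i(y,M)\le24\,|M:\No_M(R)|$, we get
$$\fix(y,M)\le1.45\,q^6\cdot\frac{3}{(q-1)^2}<q^5.\qedhere$$
\end{proof}

\begin{lem}\label{colEouter}
The bounds in the last column of Table~{\rm\ref{tab:bounds}} hold for $y\in\E\setminus L$.
\end{lem}
\begin{proof}
Let $p=|y|$. Then $p$ divides $f$. By \cite[Proposition~4.9.1]{GLS}, after replacing $y$ by a conjugate of a generator of $\langle y\rangle$, we may assume that $y$ is the restriction to $L$ of $\sigma=\rho^{f/p}$. Thus $\Ce_L(y)=L_0={}^2F_4(q_0)$, where $q_0=q^{1/p}\le q^{1/3}$, and $|L_0|<q^{26/p}$. This settles type $7$, and also types $6$ and $8$ when $p\ge5$.

\emph{Types $1$--$5$.} Up to conjugacy, $M=\mathbf M^{\sigma^p}$ for a $\sigma$-stable subgroup $\mathbf M$ of $\bG$, which is parabolic or of shape $B_2B_2.2$ or $A_2\tilde A_2.2$. Since $p$ is odd, $M_0=\mathbf M^\sigma$ is the subgroup of $L_0$ of the same shape as $M$. The elements of order $p$ in $My$ lie in $(\mathbf M^\circ\cap L)y$, and they are all $M$-conjugate to $y$ by the Lang--Steinberg theorem. So \eqref{fix} gives $\fix(y,M)=|L_0:M_0|$. With $t=1/q_0$, this index is
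\begin{align*}
&q_0^{10}(1+t)(1+t^3)(1+t^6)<1.72\,q_0^{10}&&\text{for type }1,\\
&q_0^{11}(1+t^2)(1+t^3)(1+t^6)<1.43\,q_0^{11}&&\text{for type }2,\\
&\tfrac12q_0^{16}(1-t+t^2)(1+t^6)<0.5\,q_0^{16}&&\text{for type }3,\\
&\tfrac12q_0^{16}(1+t)(1+t^3)(1+t^6)/(1+t^2)<0.7\,q_0^{16}&&\text{for type }4,\\
&\tfrac12q_0^{18}(1-t)(1+t^2)(1+t^6)<0.5\,q_0^{18}&&\text{for type }5.
\end{align*}
The required bounds follow.

\emph{Type $6$, $p=3$.} We may assume that $y$ normalizes $M=T:W$. Put $X=M\langle y\rangle/T$, and regard $W$ as a normal subgroup of index $3$ in $X$. Since $S_4$ is a complete group, $X/Z(W)\cong S_4\times\Z_3$. Each coset of $S_4$ in this group has at most nine elements of order $3$. Each of these is the image of only one element of order $3$ of $X$, because $\Z_4$ has no automorphism of order $3$. Hence $i(y,M)/|M|\le9/96$ and $\fix(y,M)<0.1\,q^{26/3}$.

\emph{Type $8$, $p=3$.} If $q_1=q_0$, we may take $M=L_0$. The conjugates of $y$ that normalize $M$ are then among the elements $my$ with $m\in M$ and $m^3=1$. So
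$$\fix(y,M)\le1+|L_0:SU_3(q_0)|\le q_0^{18}=q^{26/3}q_1^{-8}.$$
If $q_1\ne q_0$, we may assume that $y$ induces on $M$ a field automorphism of order $3$. The elements of order $3$ in $My$ are then $M$-conjugate, and
$$|\Ce_M(y)|=|{}^2F_4(q_1^{1/3})|>\tfrac12q_1^{26/3}>q_1^8.$$
Again $\fix(y,M)\le q^{26/3}q_1^{-8}$.
\end{proof}

The proof of Proposition~\ref{bounds} is now complete.

\section{Generation by conjugate elements\\ and the proof of Theorem~\ref{thm:pairs}}\label{sec:gen}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:pairs}}]
In case $(i)$, the group $\langle x,y^g\rangle$ is solvable for all $g$. In case $(ii)$, one element lies in $2A$ and the other in $\U$, so Proposition~\ref{obstruction} applies. Suppose that neither case occurs. It suffices to show that $Q(x,y)<4q^{-2/3}$, since $4q^{-2/3}\le1$.

Every nonidentity automorphism outside $2A\cup2B\cup\U$ has a power in $\E$. This is clear unless it is a $2$-element. For a $2$-element, take a power of order $4$ and recall that the elements of $\U$ are not squares. Every nonidentity automorphism also has a power of prime order, which lies in $2A\cup2B\cup\E$. Therefore, passing to powers and interchanging $x$ and $y$ if necessary, we may assume that $(x,y)$ belongs to one of the sets
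$$2A\times\E,\qquad2B\times\E,\qquad\E\times\E,\qquad2B\times\U,\qquad\U\times\U.$$

Table~\ref{tab:sums} bounds the contribution of each type to the sum in Lemma~\ref{union}. Its entries are products of entries of Table~\ref{tab:bounds}, with two adjustments. First, for $2B\times\U$ and types $1$ and $2$, the product is halved. This is allowed by the last claim of Lemma~\ref{moment}, together with \eqref{bB} and~\eqref{bU}. Second, for type $8$ we sum over $q_1$. These numbers are distinct odd powers of $2$ not exceeding $q^{1/3}$, so $\sum q_1^j\le\frac{64}{63}q^{j/3}$ for all $j\ge3$.

\begin{table}[ht]
\caption{Contributions to the bound on $Q(x,y)$}\label{tab:sums}
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
Type&$2A\times\E$&$2B\times\E$&$\E\times\E$&$2B\times\U$&$\U\times\U$\\\hline\hline
$1$&$1.72\,q^{-2/3}$&$4.37\,q^{-5/3}$&$2.96\,q^{-10/3}$&$4.34\,q^{-1}$&$11.7\,q^{-2}$\\\hline
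$2$&$2.24\,q^{-2}$&$5.69\,q^{-2}$&$5.02\,q^{-3}$&$4.34\,q^{-2}$&$11.7\,q^{-3}$\\\hline
$3$&$0.57\,q^{-2/3}$&$0.58\,q^{-8/3}$&$0.58\,q^{-16/3}$&$0$&$0$\\\hline
$4$&$0.7\,q^{-2/3}$&$0.7\,q^{-8/3}$&$1.13\,q^{-16/3}$&$2\,q^{-4}$&$9.2\,q^{-8}$\\\hline
$5$&$0$&$2.5\,q^{-1}$&$4.6\,q^{-2}$&$0$&$0$\\\hline
$6$&$1.38\,q^{-4/3}$&$0.35\,q^{-10/3}$&$3.33\,q^{-20/3}$&$7\,q^{-2}$&$1332\,q^{-4}$\\\hline
$7$&$0$&$218\,q^{-10/3}$&$218\,q^{-20/3}$&$0$&$0$\\\hline
$8$&$1.51\,q^{-4/3}$&$1.7\,q^{-10/3}$&$2.46\,q^{-16/3}$&$4.7\,q^{-8/3}$&$18.7\,q^{-4}$\\\hline\hline
Sum, $q=8$&$<0.97$&$<0.76$&$<0.09$&$<0.74$&$<0.54$\\\hline
\end{tabular}
\end{table}

Every nonzero entry has the form $cq^{-d}$ with $d\ge2/3$, and every column has sum less than $1$ at $q=8$. Consequently, $Q(x,y)<(8/q)^{2/3}=4q^{-2/3}$ for all $q\ge8$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:three}}]
We may assume that the three automorphisms $x_1,x_2,x_3$ have prime orders. If one of the orders is odd then Theorem~\ref{thm:pairs} applies. Otherwise two of the three involutions, say $x_1$ and $x_2$, are conjugate in $L$. By Lemma~\ref{involutions}, $x_1$ inverts an element $s$ of order $5$. The involution $x_1s$ is conjugate to $x_1$, and hence to $x_2$. By Theorem~\ref{thm:pairs}, there is $g\in L$ such that
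$$L=\langle s,x_3^g\rangle\le\langle x_1,x_1s,x_3^g\rangle.\qedhere$$
\end{proof}

\section{The Tits group and the proof of Theorem~\ref{thm:alpha}}

\begin{prop}\label{tits}
Let $L={}^2F_4(2)'$ and $G=\Aut(L)={}^2F_4(2)$. If $x\in G\setminus L$ has order $4$ then $\alpha(x,L)=2$.
\end{prop}
\begin{proof}
We use the following data from~\cite{Atlas}; for the maximal subgroups, see also~\cite{CL}.
\begin{itemize}
\item $|L|=17971200$, and $c=|\Ce_L(x)|$ is $640$, $96$, or $64$.
\item The elements of order $13$ form one class $z^G$ of size $2764800$. For $\chi\in\operatorname{Irr}(G)$, we have $\chi(z)\in\{0,\pm1\}$, and $\chi(z)=-1$ only if $\chi(1)$ is $675$ or $1728$.
\item The maximal subgroups of $G$ of order divisible by $13$, other than $L$, are $2304$ conjugates of $H_1=PSL_2(25).2_3$ and $230400$ conjugates of $H_2=13:12$. The sets $H_1\setminus L$ and $H_2\setminus L$ contain $1300$ and $26$ elements of order $4$, respectively.
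\end{itemize}
Let $\nu$ be the number of pairs $(a,b)\in x^G\times x^G$ with $ab^{-1}=z$. We apply the formula for class multiplication coefficients \cite[Problem~(3.9)]{Isa}. The two linear characters contribute $2$ to the sum below, and the sum of $|\chi(x)|^2$ over the nonlinear characters is $2c-2$. Therefore,
$$
\nu=\frac{|L|}{2c^2}\sum_{\chi\in\operatorname{Irr}(G)}\frac{|\chi(x)|^2\chi(z)}{\chi(1)}\ge\frac{|L|}{c^2}\Bigl(1-\frac{c-1}{675}\Bigr)>0.
$$
Such a pair generates $G$ unless it lies in a conjugate of $H_1$ or~$H_2$.

If $c=640$ then $x^2$ centralizes an element of order $5$. So $x^2\in2A$, and $x^2$ centralizes no element of order $3$. But every involution of $PSL_2(25)$ or $H_2$ centralizes an element of order $3$. Hence $x^G$ meets neither $H_1$ nor $H_2$, and we are done.

If $c\le96$ then $\nu\ge1950\cdot580/675>1675$. So $x^G\times x^G$ contains more than
$$1675\cdot2764800>4.6\cdot10^9$$
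pairs $(a,b)$ with $|ab^{-1}|=13$. The conjugates of $H_1$ and $H_2$ account for at most
$$2304\cdot1300^2+230400\cdot26^2<4.1\cdot10^9$$
of them. Any of the remaining pairs generates~$G$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:alpha}}]
The lower bounds were noted in the introduction. If some conjugates of $x$ generate a subgroup containing $L$ then they generate $\langle L,x\rangle$. So, for $q>2$, the upper bounds follow from Theorem~\ref{thm:pairs} with $y=x$ if $|x|>2$, and from Corollary~\ref{cor:three} if $|x|=2$.

Let $q=2$. For $x\in L$, the claim is \cite[Proposition~18]{RZ}. Let $x\notin L$. Then $|x|$ is even, and $|x|\ne2$ because ${}^2F_4(2)\setminus L$ contains no involutions~\cite{Atlas}. If $|x|=4$, apply Proposition~\ref{tits}. If $|x|>4$ then $x^2$ is an element of $L$ of order greater than $2$. Two of its conjugates generate $L$, and the corresponding conjugates of $x$ generate $\langle L,x\rangle$.
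\end{proof}

\section{Final remarks and open problems}

For a prime divisor $s$ of $|L|$, let $\beta_s(x,L)$ be the least number of conjugates of $x$ that generate a subgroup of order divisible by $s$. This parameter arises in Baer--Suzuki type theorems. For $L={}^2F_4(q)'$, the bounds $\beta_s(x,L)\le4$ and $\beta_3(x,L)\le3$ were obtained in \cite[Theorem~2]{RZ}. Theorem~\ref{thm:alpha} gives $\beta_s(x,L)\le3$ for all $s$, and $\beta_s(x,L)\le2$ whenever $|x|>2$.

Theorem~\ref{thm:alpha} includes the Tits group, but Theorem~\ref{thm:pairs} does not. Our estimates are too weak for $q=2$, and we have not determined whether that group has further exceptional pairs of distinct classes. This is a finite problem. It would be of more interest to find the exceptional pairs for the other families of exceptional groups, and to see whether, as here, they are all explained by dihedral subgroups and Scott's inequality.

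\end{document}
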